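\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Con}{\mathbb{Z}\text{-}\mathrm{Con}}
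\newcommand{\sHom}{\operatorname{\mathbf{Hom}}}
\newcommand{\sExt}{\operatorname{\mathbf{Ext}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\vol}{vol}

\title{Duality for constructible tori by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Morin and Suzuki that constructible tori over a Dedekind scheme with perfect residue fields are dual to $\ZZ$-constructible sheaves. Both kinds of objects are described by the same gluing data, and a computation with the norm map takes the place of duality for N\'eron models of $1$-motives. We then obtain their special value formula at $s=0$ without using the Chai--Yu conductor formula or higher $K$-theory.
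\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an irreducible Dedekind scheme with function field $K$. Let $X_0$ be its set of closed points $i_v\colon v\to X$, and assume that their residue fields are perfect. Following Morin and Suzuki \cite{MS25}, we call \emph{torsion-free constructible torus} a complex of smooth commutative group algebraic spaces
\[
\sT=\Bigl[\cT\to\cE=\bigoplus_{v\in X_0}i_{v,*}E_v\Bigr]
\]
in degrees $0$ and $1$ of the following kind: $\cT$ is the N\'eron lft model of a $K$-torus $T$, each $E_v$ is a lattice over $v$, and the induced map $\varphi_v\colon\pi_0(\cT_v)\to E_v$ is invertible for all but finitely many $v$. With maps of complexes as morphisms, these form a category $\CT_\tf/X$.

Write $\Con/X$ for the category of $\ZZ$-constructible \'etale sheaves and $\Con_\tf/X$ for the torsion-free ones. In \cite{MS25}, a torsion-free sheaf $F$ is assigned a dual $F^D\in\CT_\tf/X$, whose definition we recall in Section \ref{s:sheafdual}. In the other direction one puts $\sT^D=\sExt^0_{X_\sm}(\sT,\Gm)$, where $X_\sm$ is the category of smooth $X$-schemes with the \'etale topology. The main theorem of \cite{MS25} is the following.

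\begin{introthm}\label{A}
The functors $F\mapsto F^D$ and $\sT\mapsto\sT^D$ are mutually quasi-inverse anti-equivalences between $\Con_\tf/X$ and $\CT_\tf/X$.
\end{introthm}

It extends to the category $\CT/X$ of all constructible tori, a full subcategory of $D^b(\CT_\tf/X)$ recalled in Section \ref{s:torsion}.

\begin{introthm}\label{B}
Duality induces equivalences $D^b(\CT_\tf/X)\simeq D^b(\Con/X)^\op$ and $\CT/X\simeq(\Con/X)^\op$.
\end{introthm}

The original proof calculates $\tau_{\le1}R\sHom(-,\Gm)$ on N\'eron models by \cite[Theorem B (5)]{Suz19}, which rests on a duality theory for local fields with perfect residue field. It then builds two biduality maps in the derived category, keeping track of homotopies and of a varying open subscheme. We need none of this. A sheaf with generic stalk $M$ is glued from maps $F_v\to M^{I_v}$, where $I_v$ is the inertia group. A torsion-free constructible torus is glued from maps $\pi_0(\cT_v)\to E_v$. Transposition exchanges the two descriptions, because
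\begin{equation}\label{key}
\Hom(\pi_0(\cT_v),\ZZ)=M^{I_v}
\end{equation}
when $M$ is the character group of $T$. We prove \eqref{key} in a few lines from the norm map. To recognize the two functors $D$, we replace $\Gm$ by its divisor resolution, after which only underived Hom sheaves have to be calculated.

Formula \eqref{key} is due to Xarles \cite{Xar93}; see also \cite{Bra04} and \cite[\S3]{BGA15}. Norms from a splitting field are a familiar tool for such questions, for instance around Kottwitz's homomorphism \cite[\S7]{Kot97}. Gluing is Artin's description of sheaves on a curve. The divisor resolution is Deninger's dualizing complex \cite{Den87}, and Bertapelle and Gonz\'alez-Avil\'es already apply $\sHom(g_*M,-)$ to it in \cite[\S3]{BGA15}, with $g$ the generic point. Our contribution is to show that these ingredients suffice.

In the last three sections we treat the arithmetic application of \cite{MS25}. The $L$-function $L_X$ and the Weil-\'etale Euler characteristic $\chi_X$ are recalled there.

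\begin{introthm}\label{C}
Let $X$ be one-dimensional and proper over $\ZZ$. For $\sT^\bullet\in D^b(\CT/X)$ with dual $F^\bullet$, we have
\[
L_X^*(\sT^\bullet,0)=\pm\chi_X(\sT^\bullet),\qquad
\ord_{s=0}L_X(\sT^\bullet,s)=\sum_i(-1)^i\rk H^i(X,F^\bullet).
\]
\end{introthm}

The tamely ramified case over number fields is due to Morin \cite{Mor23b}, and tori over function fields are treated by Geisser and Suzuki \cite{GS22}. To allow wild ramification, \cite{MS25} uses the conductor formula of Chai and Yu \cite{CY01} and extends a determinant functor by $K$-theory. We instead compare Haar measures over large unramified extensions, adapting an idea of Chai \cite[Proposition 4.1]{Cha00} (see also \cite{CLN13}), and work with lattices in real lines. The final reduction to the class number formula is the one used in \cite{Tra16,GS22,Mor23b,MS25}. It goes back to Ono \cite{Ono63}.

\section{$\ZZ$-constructible sheaves as gluing data}

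We first describe the sheaf side by linear algebra. We assume $\dim X=1$, since over a field the duality is that of Cartier. Let $g\colon\Spec K\to X$ be the generic point. For $v\in X_0$, fix a strict henselization $R_v\subset K^{\mathrm{sep}}$, with fraction field $L_v$ and valuation $\ord_v$. Put $I_v=\Gal(K^{\mathrm{sep}}/L_v)$ and let $G_v$ be the absolute Galois group of the residue field at $v$. Sheaves over a field are identified with Galois modules. A \emph{lattice} is such a module that is free of finite rank over $\ZZ$, and $N^\vee=\Hom(N,\ZZ)$.

An \'etale sheaf $F$ on $X$ is regarded as the sheaf $S\mapsto\Gamma(S,F|_S)$ on $X_\sm$, which is represented by an \'etale algebraic space. This embedding is exact and fully faithful. It commutes with $i_{v,*}$, and also with $g_*$ by smooth base change in degree zero \cite[XVI, 1.1--1.2]{SGA4}. The symbols $\sHom$ and $\sExt$ refer to $X_\sm$ unless otherwise indicated.

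\begin{defi}
A \emph{gluing datum} $(M,F_v,s_v)$ consists of a discrete $\Gal(K^{\mathrm{sep}}/K)$-module $M$ and discrete $G_v$-modules $F_v$ for $v\in X_0$, all finitely generated over $\ZZ$, together with equivariant maps $s_v\colon F_v\to M^{I_v}$ that are bijective for almost all $v$. Morphisms are compatible families of equivariant maps.
\end{defi}

\begin{prop}\label{glue}
Taking stalks and specialization maps is an equivalence from $\Con/X$ to gluing data. Its inverse, on $X_\et$ as well as on $X_\sm$, is
\begin{equation}\label{fiber}
(M,F_v,s_v)\longmapsto g_*M\times_{\prod_vi_{v,*}M^{I_v}}\prod_vi_{v,*}F_v .
\end{equation}
\end{prop}

\begin{proof}
The sheaf $g_*M$ has stalk $M^{I_v}$ at $v$. It is locally constant on a dense open, since a finite Galois extension of $K$ is unramified at almost all $v$. In \eqref{fiber} we may omit the factors for which $s_v$ is bijective, so the products are finite. The fiber product is therefore $\ZZ$-constructible, with stalks $M$ and $F_v$ and specialization maps $s_v$. Conversely, the stalks of a $\ZZ$-constructible sheaf $F$ form a gluing datum, and the natural map from $F$ to \eqref{fiber} is bijective on stalks.
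\end{proof}

\begin{lem}\label{cover}
Every $F\in\Con/X$ is a quotient of a finite sum of sheaves $u_!\ZZ$ with $u\colon V\to X$ \'etale, separated and of finite type. These sheaves lie in $\Con_\tf/X$.
\end{lem}

\begin{proof}
Trivialize $F$ on a finite \'etale cover of a dense open and choose generators there. At each of the finitely many remaining points, lift generators of the stalk to an affine \'etale neighborhood. This gives the surjection. Each $u$ is finite over a dense open, and the stalks of $u_!\ZZ$ are free on the geometric fibers of $u$.
\end{proof}

In particular $\sHom(F,-)$ commutes with direct sums. We will also use the following observation.

\begin{lem}\label{vanish}
Let $j\colon U\to X$ be an open subscheme. Let $P,Q$ be abelian sheaves on $X_\sm$ with $j^*P=0$ and $Q=j_*j^*Q$. Then $\Hom_S(P,Q)=\Ext^1_S(P,Q)=0$ over every $S\in X_\sm$.
\end{lem}

\begin{proof}
The vanishing of $\Hom$ is adjunction. An extension $0\to Q\to Q'\to P\to0$ is split by the retraction $Q'\to j_*j^*Q'=j_*j^*Q=Q$.
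\end{proof}

\section{Torsion-free constructible tori as gluing data}

We now do the same on the torus side. We use these basic facts from \cite[\S10.1]{BLR90}. Every $K$-torus $T$ has a N\'eron lft model $\cT$, a smooth separated group scheme with $\cT(S)=T(S_K)$ for $S\in X_\sm$. Its formation commutes with strict henselization, completion and unramified extension. The model $\cG=g_*\Gm$ of $\Gm$ has component group $\ZZ$ at each $v$, through $\ord_v$.

The next lemma is the only step in the proofs of Theorems \ref{A} and \ref{B} where the perfectness of the residue fields matters.

\begin{lem}\label{norm}
Let $L$ be a henselian discretely valued field with algebraically closed residue field, and let $T$ be a torus over $L$. Every group homomorphism $f\colon T(L)\to\ZZ$ equals $\ord\circ\,m$ for a unique character $m$ of $T$ defined over $L$.
\end{lem}

\begin{proof}
Let $L'/L$ be a Galois extension of degree $n$ splitting $T$, with group $\Gamma$, and let $M$ be the character group of $T_{L'}$. The extension is totally ramified. Its normalized valuation $\ord'$ therefore satisfies $\ord'|_L=n\ord$ and $\ord\circ N_{L'/L}=\ord'$.

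By Hensel's lemma, the units of the valuation ring of $L'$ are $\ell$-divisible for any prime $\ell$ invertible in the residue field. So every homomorphism $L'^\times\to\ZZ$ is a multiple of $\ord'$. As $T(L')=\Hom(M,L'^\times)$, the map $m\mapsto\ord'\circ\,m$ is a $\Gamma$-equivariant bijection $M\to\Hom(T(L'),\ZZ)$.

Let $N\colon T(L')\to T(L)$ be the norm. The homomorphism $f\circ N$ is $\Gamma$-invariant, so $f\circ N=\ord'\circ\,m$ with $m\in M^\Gamma$. On $T(L)$ this reads $nf=n\ord\circ\,m$, whence $f=\ord\circ\,m$. Conversely, $f=\ord\circ\,m$ with $m\in M^\Gamma$ implies $f\circ N=\ord'\circ\,m$, which determines $m$.
\end{proof}

\begin{prop}\label{comp}
Let $T$ be a $K$-torus with character group $M$, and put $\Phi_v=\pi_0(\cT_v)$. Then $m\mapsto\ord_v\circ\,m$ is an isomorphism of $G_v$-modules $M^{I_v}\to\Phi_v^\vee$, functorial in $T$. For almost all $v$, the module $\Phi_v$ is a lattice.
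\end{prop}

\begin{proof}
The reduction map $T(L_v)=\cT(R_v)\to\Phi_v$ is onto by smoothness, so $\Phi_v^\vee\subset\Hom(T(L_v),\ZZ)$. By Lemma \ref{norm}, the latter group consists of the maps $\ord_v\circ\,m$ with $m\in M^{I_v}$. Each such $m$ extends to the N\'eron models over $R_v$, so $\ord_v\circ\,m$ factors through $\Phi_v$. This gives the isomorphism, which is equivariant and functorial by its formula. For almost all $v$ the torus splits over $L_v$, and then $\Phi_v\cong\ZZ^{\dim T}$.
\end{proof}

\begin{prop}\label{ff}
The assignment
\[
\sT\longmapsto\tau(\sT)=\bigl(M,\ E_v^\vee,\ \varphi_v^\vee\colon E_v^\vee\to\Phi_v^\vee=M^{I_v}\bigr)
\]
is a fully faithful contravariant functor from $\CT_\tf/X$ to gluing data.
\end{prop}

\begin{proof}
When $\Phi_v$ is a lattice, $\varphi_v$ is bijective if and only if $\varphi_v^\vee$ is. Hence $\tau(\sT)$ is a gluing datum.

A morphism $\sT\to\sT'$ has two components. In degree $0$ it is a map $\alpha\colon\cT\to\cT'$. By the N\'eron property this is the same as a map of tori, that is, a map $M'\to M$. In degree $1$ it is a family of maps $\beta_v\colon E_v\to E'_v$, because there are no nonzero maps between skyscrapers at distinct points. Equivalently, it is a family $E_v'^\vee\to E_v^\vee$.

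Since $\cE'$ embeds in $\prod_vi_{v,*}E'_v$, compatibility with the differentials means that $\beta_v\varphi_v=\varphi'_v\pi_0(\alpha_v)$ for all $v$. These are maps into lattices, so their equality can be tested after transposition. The transposed condition is the one defining a morphism $\tau(\sT')\to\tau(\sT)$.
\end{proof}

\section{The dual of a torsion-free sheaf}\label{s:sheafdual}

We show that $F^D$ has the same gluing datum as $F$. Put $\cZ=\bigoplus_vi_{v,*}\ZZ$ and consider the complex
\[
\sG=[\cG\xrightarrow{\ \ord\ }\cZ]
\]
in degrees $0$ and $1$. It is a resolution of $\Gm$ on $X_\sm$. Indeed, a smooth $X$-scheme $S$ is regular, and each fiber $S_v$ is a regular divisor, cut out locally by a uniformizer at $v$.

Here is the definition of $F^D$ in \cite{MS25}. Let $j\colon U\to X$ be a dense open on which $F$ is locally constant, and let $i\colon\Sigma\to X$ be its reduced complement. The exact sequences
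\begin{gather}
0\to j_!j^*F\to F\to i_*i^*F\to0,\label{seq1}\\
0\to\Gm\to j_*\Gm\to i_*\ZZ\to0\label{seq2}
\end{gather}
have connecting maps
\[
\sHom(j_!j^*F,\Gm)\xrightarrow{\ \delta\ }\sExt^1(i_*i^*F,\Gm)\xleftarrow{\ \delta'\ }\sHom(i_*i^*F,i_*\ZZ).
\]
The map $\delta'$ is invertible by Lemma \ref{vanish}. The complex $F^D$ is the direct limit of the maps $\delta'^{-1}\delta$ as $U$ shrinks.

\begin{prop}\label{FD}
Let $F\in\Con_\tf/X$ have gluing datum $(M,F_v,s_v)$. Then $F^D$ is naturally isomorphic to the complex $\sHom(F,\sG)$, formed term by term. It lies in $\CT_\tf/X$, and $\tau(F^D)=(M,F_v,s_v)$.
\end{prop}

\begin{proof}
Let $T$ be the torus with character group $M$. Adjunction gives
\[
\sHom(F,\cG)=g_*T=\cT,\qquad\sHom(F,\cZ)=\bigoplus_vi_{v,*}F_v^\vee .
\]
On stalks at $v$, the differential sends $t\in T(L_v)$ to the linear form $x\mapsto\ord_v(s_v(x)(t))$ on $F_v$. Thus the transpose of $\varphi_v$ is $s_v$. By Proposition \ref{comp}, $\varphi_v$ is bijective for almost all $v$. So $\sHom(F,\sG)$ lies in $\CT_\tf/X$ and has the stated datum.

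It remains to compare with $\delta'^{-1}\delta$. We have $\sHom(j_!j^*F,\Gm)=\sHom(F,j_*\Gm)$, and these sheaves exhaust $\cT$ as $U$ shrinks. A local section $t\colon F\to j_*\Gm$ defines a morphism from \eqref{seq1} to \eqref{seq2}, whose map on quotients is induced by $\ord\circ\,t$. Hence the pushout of \eqref{seq1} along $t$ is the pullback of \eqref{seq2} along $\ord\circ\,t$. This says that $\delta'^{-1}\delta(t)=\ord\circ\,t$, up to a universal sign depending on conventions. Changing the sign of the differential gives a naturally isomorphic complex.
\end{proof}

\section{The dual of a torsion-free constructible torus}

Next we show that $\sT^D$ has the same gluing datum as $\sT$.

\begin{prop}\label{TD}
For $\sT\in\CT_\tf/X$, the sheaf $\sT^D$ is naturally isomorphic to the torsion-free $\ZZ$-constructible sheaf with gluing datum $\tau(\sT)$.
\end{prop}

\begin{proof}
Replace $\Gm$ by $\sG$. Over any $S\in X_\sm$, filtering both complexes by degree gives a spectral sequence
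\[
E_1^{p,q}=\bigoplus_a\Ext^q_S(\sT^a,\sG^{a+p})\Longrightarrow\Ext^{p+q}_S(\sT,\Gm),
\]
supported in $-1\le p\le1$ and $q\ge0$. The column $p=-1$ is $\Ext^q_S(\cE,\cG)=\prod_v\Ext^q_S(i_{v,*}E_v,\cG)$. It vanishes for $q=0,1$, by Lemma \ref{vanish} with $U=X\setminus\{v\}$. So $\Ext^0_S(\sT,\Gm)$ is the kernel of $E_1^{0,0}\to E_1^{1,0}$, which is the group of maps of complexes $\sT\to\sG$ over $S$. Therefore
\begin{equation}\label{chain}
\sT^D=\sHom(\cT,\cG)\times_{\sHom(\cT,\cZ)}\sHom(\cE,\cZ).
\end{equation}
We calculate the three terms.
\begin{enumerate}
\item As $\cT\times_XS$ is smooth over $X$, a homomorphism $\cT\to\cG$ over $S$ is the same as a character of $T$ over $S_K$. So $\sHom(\cT,\cG)=g_*M$.
\item A homomorphism $\cT\to i_{v,*}\ZZ$ over $S$ is a homomorphism $\cT_v\to\ZZ$ over $S_v$, and this factors uniquely through $\Phi_v$. So $\sHom(\cT,\cZ)$ embeds in $\prod_vi_{v,*}\Phi_v^\vee=\prod_vi_{v,*}M^{I_v}$.
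\item A homomorphism $i_{v,*}E_v\to\cZ$ lands in the summand at $v$. So $\sHom(\cE,\cZ)=\prod_vi_{v,*}E_v^\vee$.
\end{enumerate}
The map $g_*M\to i_{v,*}M^{I_v}$ arising from \eqref{chain} is the canonical one, by the definition of the isomorphism in Proposition \ref{comp}. The map $i_{v,*}E_v^\vee\to i_{v,*}M^{I_v}$ is $\varphi_v^\vee$. Hence \eqref{chain} is the fiber product \eqref{fiber} for the datum $\tau(\sT)$. Each identification is functorial in $\sT$.
\end{proof}

\section{Biduality}

The two calculations now combine to give the main theorem.

\begin{proof}[Proof of Theorem \ref{A}]
Use Proposition \ref{glue} to identify $\Con_\tf/X$ with the category of torsion-free gluing data. The functor $\sT\mapsto\sT^D$ is then $\tau$, by Proposition \ref{TD}. It is fully faithful by Proposition \ref{ff}. By Proposition \ref{FD}, we have $\tau(F^D)\cong F$ naturally in $F$. So $\tau$ is an anti-equivalence with quasi-inverse $F\mapsto F^D$.
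\end{proof}

\begin{rmk}
Perfectness cannot be dropped, because \eqref{key} can fail without it (compare \cite{Bra04}). Suppose that the residue field at $v$ is imperfect of characteristic $p$. Let $\varpi$ be a uniformizer, and let $a\in\cO_{X,v}$ have residue that is not a $p$-th power. Put $K'=K[x]/(x^p-\varpi x-a)$ and $T=\operatorname{Res}_{K'/K}\Gm$. Then $\Phi_v\cong\ZZ$ is generated by $\varpi$, while $M^{I_v}$ is generated by the norm. So $M^{I_v}$ has index $p$ in $\Phi_v^\vee$. For a complex of the form $F^D$, the map $\varphi_v^\vee$ always factors through $M^{I_v}$. Hence $[\cT\to\bigoplus_wi_{w,*}\Phi_w]$ is not of this form.
\end{rmk}

\section{Constructible tori with torsion}\label{s:torsion}

We recall the remaining definitions from \cite{MS25}. A bounded complex in $\CT_\tf/X$ is \emph{exact} if its complex of generic tori is fppf exact and its complex of lattices $E_v$ is exact for each $v$. The category $D^b(\CT_\tf/X)$ is the quotient of the bounded homotopy category by the exact complexes. Its full subcategory $\CT/X$ consists of the objects isomorphic to some $[\sT'\to\sT'']$, placed in degrees $0$ and $1$, for which $T'\to T''$ is faithfully flat and every $E'_v\to E''_v$ has finite cokernel.

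\begin{proof}[Proof of Theorem \ref{B}]
Cartier duality and $\ZZ$-duality preserve and reflect exactness of bounded complexes of tori and of lattices. So a bounded complex in $\CT_\tf/X$ is exact if and only if its dual is exact on all stalks. Theorem \ref{A} thus gives $D^b(\CT_\tf/X)\simeq D^b(\Con_\tf/X)^\op$.

Let $\mathcal P$ be a full additive subcategory of an abelian category $\mathcal A$. If $\mathcal P$ is stable under subobjects and every object of $\mathcal A$ is a quotient of an object of $\mathcal P$, then $D^b(\mathcal P)\simeq D^b(\mathcal A)$ \cite[Proposition 13.2.2]{KS06}. By Lemma \ref{cover} this applies to $\Con_\tf/X\subset\Con/X$, which proves the first equivalence.

Under it, $\Con/X$ corresponds to the duals of the complexes $[F''\to F']$ in degrees $-1$ and $0$ with torsion-free terms and injective differential. Now $M''\to M'$ is injective if and only if $T'\to T''$ is faithfully flat, and $F''_v\to F'_v$ is injective if and only if its transpose has finite cokernel. These duals are therefore exactly the objects of $\CT/X$.
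\end{proof}

In particular $\CT/X$ is abelian and $D^b(\CT/X)\simeq D^b(\CT_\tf/X)$.

\section{The determinant of the Lie algebra}

From now on $X$ is proper over $\ZZ$, so that $K$ is a global field. We show that the determinant of the Lie algebra of the N\'eron model is multiplicative. We will use Lang's theorem, in the form that $H^n(L_v,T)=0$ for all $n\ge1$ and all tori $T$ over $L_v$ \cite[X, \S7]{Ser79}.

One consequence is that $\Phi_v$ is finitely generated. Indeed, let $L'/L_v$ be a finite Galois extension splitting $T$. The kernel of the norm $\operatorname{Res}_{L'/L_v}T_{L'}\to T$ is a torus, so the norm is onto on $L_v$-points. Thus $\Phi_v$ is a quotient of the component group of $\operatorname{Res}_{L'/L_v}T_{L'}$, which is $\ZZ^{\dim T}$.

\begin{prop}\label{lie}
For an exact sequence $0\to T'\to T\to T''\to0$ of $K$-tori, the isomorphism $\det\Lie T'\otimes\det\Lie T''\cong\det\Lie T$ extends to an isomorphism of line bundles $\det\Lie\cT'\otimes\det\Lie\cT''\cong\det\Lie\cT$ on $X$.
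\end{prop}

\begin{proof}
Fix $v$ and replace $K$ by its completion, with residue field of order $q$. Let $\omega',\omega,\omega''$ generate the invariant top forms of the three N\'eron models, and write $\omega'\wedge\omega''=a\omega$. We must show that $|a|=1$.

Let $K_n$ be the unramified extension of degree $n$, with integers $\cO_n$ and residue field $k_n$. Fix a finite Galois extension splitting the three tori, with inertia group $I$. We take $n$ so divisible that the Galois group of this extension over $K_n$ is $I$, and that the component groups $\Phi',\Phi,\Phi''$ are constant over $k_n$. Put $H_n=\cT^0(\cO_n)$, and define $H'_n$ and $H''_n$ likewise. Torsors under connected algebraic groups over finite fields are trivial, so we have exact sequences
\[
0\to H_n\to T(K_n)\to\Phi\to0,
\]
and similarly for $T'$ and $T''$.

The complex $\Phi'\to\Phi\to\Phi''$ does not depend on $n$. Its cohomology is finite, since $\Phi^\vee\otimes\QQ=(M\otimes\QQ)^I$ is an exact functor of $T$ by Proposition \ref{comp}. The only cohomology of $T'(K_n)\to T(K_n)\to T''(K_n)$ is its cokernel, a subgroup of $H^1(K_n,T')$. By local duality \cite[I, \S2]{Mil06}, that group is dual to the fixed finite group $H^1(K_n,M')=H^1(I,M')$. Hence the cohomology groups of $H'_n\to H_n\to H''_n$ have order bounded independently of $n$. Let $b_n$ and $c_n$ be their orders in the middle and on the right.

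The map $T\to T''$ is smooth. Fubini's theorem for the measures attached to $\omega',\omega,\omega''$ \cite[Chapter II]{Wei82} gives
\[
|a|^n\vol(H_n)=\frac{b_n}{c_n}\vol(H'_n)\vol(H''_n).
\]
We have $\vol(H_n)=\#\cT^0(k_n)/q^{n\dim T}$, which tends to $1$ by the Lang--Weil estimate. The same holds for the other two volumes. So $|a|^n$ stays bounded away from $0$ and $\infty$, which forces $|a|=1$.
\end{proof}

\section{The Euler characteristic}

We describe $\chi_X$ for all sheaves at once, in terms of \'etale cohomology groups. We begin with the \'etale realization of $F^D$, that is, its restriction to $X_\et$.

\begin{prop}\label{etale}
For $F\in\Con_\tf/X$, the natural map
\[
\sHom_{X_\et}(F,\sG)\to R\sHom_{X_\et}(F,\sG)=R\sHom_{X_\et}(F,\Gm)
\]
is an isomorphism. Hence the \'etale realization of any object of $D^b(\CT/X)$ with dual $F^\bullet$ is $R\sHom_{X_\et}(F^\bullet,\Gm)$.
\end{prop}

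\begin{proof}
Work on $X_\et$ and let $n\ge1$. Lang's theorem gives $\cG=Rg_*\Gm$, and then $\sExt^n(F,\cG)=R^ng_*T=0$. By repeated use of Lemma \ref{cover}, $\sExt^n(F,-)$ commutes with direct sums. Thus $\sExt^n(F,\cZ)=\bigoplus_vi_{v,*}\sExt^n(F_v,\ZZ)$, which vanishes because $F_v$ is a lattice. The natural map is defined for bounded complexes as well, and the last assertion follows term by term.
\end{proof}

Let $F\in\Con/X$ have generic stalk $M$. For a coefficient group $J$ equal to $\CC$ or $\CC^\times$, put $R\Gamma_\infty(F,J)=\prod_{v\mid\infty}R\Hom_{\Gal(\CC/K_v)}(M,J)$. This is zero for function fields. Put $V(F)=R\Gamma_\infty(F,\CC)$. It is a real vector space in degree $0$, equal to $\Lie T\otimes_\QQ\RR$ when $F$ is torsion-free. Define $B(F)$ as the homotopy fiber product of
\[
R\Hom_X(F,\Gm)\longrightarrow R\Gamma_\infty(F,\CC^\times)\xleftarrow{\ \exp\ }V(F),
\]
and define $\Del(F)$ by the fiber sequence
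\begin{equation}\label{del}
\Del(F)\to B(F)_\RR\to V(F).
\end{equation}
By the exponential sequence, $B$ and $\Del$ are the complexes $R\Gamma_{\mathrm B}$ and $R\Gamma_{\mathrm D}$ of \cite{MS25}. All three terms of \eqref{del} take short exact sequences in $F$ to fiber sequences, compatibly with the maps.

Write $H^i(F)=H^i(X,F)$ and $N^*=\Hom(N,\QQ/\ZZ)$. We use two published duality theorems. Neither has a ramification hypothesis, and both are needed in \cite{MS25} even to define $\chi_X$.

\begin{itemize}
\item[(D1)] \emph{Artin--Verdier duality} (\cite[II.3.1]{Mil06}, \cite[Theorem A]{Mor23b}). The groups $H^i(F)$ and $H^iB(F)$ are finitely generated for $i\le1$ and torsion for $i\ge2$. For $i\ge2$ there are natural isomorphisms $H^iB(F)\cong H^{3-i}(F)^*$. (In these degrees, $B$ agrees with its variant formed with Tate cohomology.)
\item[(D2)] \emph{Real duality} (\cite[Theorem 5.2]{Mor23b}, \cite[Theorem 4.4]{Mor23a}). The Yoneda pairing, followed by the Arakelov degree $H^1\Del(\ZZ)\to\RR$, induces a natural isomorphism $\Del(F)\cong R\Hom(R\Gamma(X,F),\RR)[-1]$. Up to sign, the degree sends the class of a closed point $x$ to $\log N(x)$. For number fields it is induced by the trace on $V(\ZZ)=K_\RR$.
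\end{itemize}

We regard the determinant of a finitely generated group $N$ as a lattice in $\det N_\RR$. It is generated by $(\#N_{\mathrm{tor}})^{-1}e_1\wedge\dots\wedge e_r$, for a basis $(e_i)$ of $N$ modulo torsion. These lattices are multiplicative in exact sequences. Signs play no role and will be ignored.

\begin{defi}
For $F\in\Con/X$, put
\[
W(F)=\det H^0B(F)\otimes\det H^1B(F)^{-1}\otimes\det H^0(F)^{-1}\otimes\det H^1(F).
\]
By \textup{(D2)} we have $\det\Del(F)=\det R\Gamma(X,F)_\RR$. So \eqref{del} defines an isomorphism $\theta_F\colon W(F)_\RR\to\det V(F)$.
\end{defi}

\begin{prop}\label{mult}
For an exact sequence $0\to F'\to F\to F''\to0$ in $\Con/X$, the lattice $\theta_F(W(F))$ corresponds to $\theta_{F'}(W(F'))\otimes\theta_{F''}(W(F''))$ under $\det V(F)\cong\det V(F')\otimes\det V(F'')$.
\end{prop}

\begin{proof}
Let $C$ be the cokernel of $H^1(F)\to H^1(F'')$. It is finitely generated and embeds in $H^2(F')$, so it is finite. By (D1), the kernel of $H^2B(F'')\to H^2B(F)$ is $C^*$. We get exact sequences of finitely generated groups
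\begin{gather*}
0\to H^0(F')\to H^0(F)\to\dots\to H^1(F)\to H^1(F'')\to C\to0,\\
0\to H^0B(F'')\to H^0B(F)\to\dots\to H^1B(F)\to H^1B(F')\to C^*\to0.
\end{gather*}
The groups $C$ and $C^*$ have the same order and occupy the same position, while the two sequences enter $W$ with opposite exponents. So the isomorphism $W(F)_\RR\cong W(F')_\RR\otimes W(F'')_\RR$ given by these sequences respects the lattices.

This isomorphism is compatible with the maps $\theta$. Indeed, the sequences \eqref{del} for $F'',F,F'$ form a $3\times3$ diagram of fiber sequences of real complexes with finite-dimensional cohomology. Determinants are compatible with such diagrams and with the associated long exact sequences (\cite[Theorem 1]{KM76}, \cite[Theorem 3.2]{Mil66}), and (D2) respects the long exact sequences.
\end{proof}

For torsion-free $F$, let $\Delta^\add(F)=\det_\ZZ R\Gamma(X,\Lie\cT)$. This is a lattice in $\det V(F)$, where $\det V(F)=\RR$ for function fields. Define $\chi_X(F^D)>0$ by
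\begin{equation}\label{chi}
\theta_F(W(F))=\chi_X(F^D)^{-1}\,\Delta^\add(F).
\end{equation}

\begin{prop}\label{K0}
The function $\chi_X$ extends uniquely to a homomorphism $K_0(D^b(\CT/X))\to\RR_{>0}$. This extension is the Weil-\'etale Euler characteristic of \cite{MS25}.
\end{prop}

\begin{proof}
Take a short exact sequence of torsion-free sheaves. The associated complex $\Lie\cT'\to\Lie\cT\to\Lie\cT''$ is injective on the left and generically exact. By Proposition \ref{lie}, its two finite cohomology sheaves have the same length at each point. So $\Delta^\add$ is multiplicative, and then so is $\chi_X$, by Proposition \ref{mult}. A bounded exact complex of torsion-free sheaves breaks into such short exact sequences. Taking alternating products therefore defines the extension.

For $F$ with a torsion-free resolution $F_1\to F_0$, the additive line of \cite{MS25} is $\Delta^\add(F_0)\otimes\Delta^\add(F_1)^{-1}$. With this as $\Delta^\add(F)$, Proposition \ref{mult} shows that \eqref{chi} holds for every $F\in\Con/X$.

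In \cite{MS25}, the Euler characteristic is first defined when $H^1B(F)$ or $H^2B(F)$ is finite, and is then extended by multiplicativity. For such $F$, the Weil-\'etale complex $P$ is the cone of a map $R\Hom(R\Gamma(X,F),\QQ)[-3]\to B(F)$, which induces the projections $\Hom(H^i(F),\QQ)\to H^i(F)^*$ on cohomology. Thus $H^0P=H^0B(F)$ and $H^3P=(H^0(F)_{\mathrm{tor}})^*$, and there are exact sequences
\begin{gather*}
0\to H^1B(F)\to H^1P\to H^1(F)^\vee\to0,\\
0\to(H^1(F)_{\mathrm{tor}})^*\to H^2P\to H^0(F)^\vee\to0.
\end{gather*}
Hence $\det P=W(F)$. The fundamental line $\det P\otimes\Delta^\add(F)^{-1}$ is trivialized over $\RR$ by the splitting $P_\RR\cong B(F)_\RR\oplus\Del(F)[-1]$, the sequence \eqref{del}, and the cancellation of $\det\Del(F)$ against $\det\Del(F)[-1]$. This is the trivialization given by $\theta_F$. The Euler characteristic is defined by asking that the image of the line be $\chi_X^{-1}\ZZ$, which is \eqref{chi}.
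\end{proof}

\begin{rmk}
We have normalized the fundamental line to be inverse to that of \cite{Mor23b}, as the text of \cite{MS25} specifies. The formula displayed there has the opposite exponents, which with our determinant convention would replace $\chi_X$ by $\chi_X^{-1}$. The case of $\Gm$ below shows that \eqref{chi} is the normalization for which Theorem \ref{C} holds. Similarly, by (D2), the vanishing order in Theorem \ref{C} is the Weil--Arakelov expression $\sum_i(-1)^i\,i\dim H^i(\Del\oplus\Del[-1])$.
\end{rmk}

\section{Special values at $s=0$}

It remains to compare $\chi_X$ with the $L$-function
\[
L_X(\sT^\bullet,s)=\prod_{x\in X_0}\det\bigl(1-N(x)^{-s}\mathrm{Fr}_x\bigm|(i_x^*\sT^\bullet_\et)\widehat\otimes\QQ_{\ell_x}\bigr)^{-1}.
\]
Here $\mathrm{Fr}_x$ is the geometric Frobenius, $\ell_x$ is a prime not dividing $N(x)$, and $\widehat\otimes\QQ_\ell$ is derived $\ell$-adic completion followed by inverting $\ell$. By \cite[\S6]{Mor23b}, the local factors are rational in $N(x)^{-s}$ over $\QQ$, and up to finitely many of them $L_X$ is a ratio of Artin $L$-functions in $s+1$. So $L_X$ is meromorphic, with a real leading coefficient $L_X^*(\sT^\bullet,0)$. It is multiplicative in distinguished triangles.

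\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{K0}, both $|L_X^*|/\chi_X$ and the difference of the two sides of the order formula are homomorphisms from $K_0(\Con/X)$ to torsion-free groups. It suffices to check that they are trivial on a set spanning $K_0(\Con/X)\otimes\QQ$.

For a finite group $\Gamma$, the Grothendieck group of finitely generated $\ZZ[\Gamma]$-modules is rationally spanned by the modules $\ZZ[\Gamma/H]$. This combines Artin's induction theorem with Swan's theorem that the map to the Grothendieck group of $\QQ[\Gamma]$-modules has torsion kernel \cite[Corollary 1]{Swa63}. Applied to residue fields, it reduces sheaves of finite support to case (1) below. Modulo sheaves of finite support, any $F$ has the class of $j_!M$. Here $M$ is a module over a finite Galois group $\Gamma$ over $K$, and $j$ is the inclusion of a dense open where the extension is unramified. Since $j_!$ is exact, we are reduced to $M=\ZZ[\Gamma/H]$, and so to case (2). In both cases $H^0(F)=\ZZ$ and $H^1(F)=0$.

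\smallskip
(1) \emph{$F=\rho_*\ZZ$, where $\rho\colon y\to X$ is the spectrum of a finite extension of a residue field.} Here $F^D=\rho_*\ZZ[-1]$, so $L_X(F^D,s)=1-N(y)^{-s}$. This has a simple zero with leading coefficient $\log N(y)$. We have $H^0B(F)=0$ and $H^1B(F)=\ZZ$, and the generators of $H^1B(F)$ and $H^0(F)$ pair to $\log N(y)$. So $\theta_F(W(F))=(\log N(y))^{-1}\ZZ$. As $\Delta^\add(F)=\ZZ$, we get $\chi_X(F^D)=\log N(y)$.

\smallskip
(2) \emph{$F=\pi_*\ZZ$, where $\pi\colon X'\to X$ is the normalization in a finite separable extension $K'$.} The generic torus is $\operatorname{Res}_{K'/K}\Gm$. N\'eron models commute with Weil restriction \cite[7.6/6]{BLR90}, so $\Lie\cT=\pi_*\cO_{X'}$. The local norms preserve valuations over strict henselizations, so Proposition \ref{FD} identifies $F^D$ with $\pi_*$ of the divisor resolution of $X'$. Its \'etale realization is thus $\pi_*\Gm$. The section $1\colon\ZZ\to F$ is dual to the norm, which preserves Arakelov degrees. All terms of \eqref{chi} are therefore those of the sheaf $\ZZ$ on $X'$.

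The completed stalks of $\Gm$ are $\QQ_\ell(1)[1]$, so $L_X(F^D,s)=\zeta_{X'}(s+1)^{-1}$. This has a simple zero. We must show that $\chi_X(F^D)^{-1}$ is the residue of $\zeta_{X'}$ at $1$.

Suppose that $X'$ is a curve of genus $\gamma$ and class number $h$ over its constant field $\mathbb F_q$. Then $H^0B(F)=\mathbb F_q^\times$ and $H^1B(F)=\Pic X'$, and a divisor of degree one pairs with $1\in H^0(F)$ to $\log q$. Also $\Delta^\add(F)=q^{\gamma-1}\ZZ$. Hence
\[
\chi_X(F^D)^{-1}=\frac{h\,q^{1-\gamma}}{(q-1)\log q},
\]
which is the residue.

Suppose now that $K'$ is a number field. Let $\cO$ be its ring of integers, $d$ its discriminant, $h$ its class number, $R$ its regulator and $w$ its number of roots of unity. The definition of $B$ and Hilbert's Theorem 90 give an exact sequence
\[
0\to H^0B(F)\to\cO^\times\oplus K'_\RR\to(K'_\RR)^\times\to H^1B(F)\to\Pic X'\to0.
\]
So $H^0B(F)$ is the lattice $\Lambda=\exp^{-1}(\cO^\times)$ in the trace-zero hyperplane $V_0\subset K'_\RR$. Let $S$ be the group of elements of $(K'_\RR)^\times$ of norm $\pm1$, modulo $\cO^\times$. Its identity component is $V_0/\Lambda$, and the sequence shows that $\#H^1B(F)=h\cdot\#\pi_0(S)$.

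Give $K'_\RR$ the measure $dx$ at real places and $2\,dx\,dy$ at complex places, so that $\cO$ has covolume $\sqrt{|d|}$. Give $V_0$ the measure induced through $\Tr\colon K'_\RR\to\RR$, and transport it to $S$ by $\exp$. This is the usual measure, for which $\vol(S)=2^{r_1}(2\pi)^{r_2}R/w$. The map $\theta_F$ is given by the exact sequence $0\to\Lambda_\RR\to K'_\RR\xrightarrow{\Tr}\RR\to0$. Therefore
\[
\chi_X(F^D)^{-1}=\frac{\#H^1B(F)\cdot\vol(V_0/\Lambda)}{\sqrt{|d|}}
=\frac{h\vol(S)}{\sqrt{|d|}}
=\frac{2^{r_1}(2\pi)^{r_2}hR}{w\sqrt{|d|}}.
\]
By the analytic class number formula, this is the residue.
\end{proof}

\begin{thebibliography}{Mor23b}

\bibitem[BGA15]{BGA15} A. Bertapelle and C. D. Gonz\'alez-Avil\'es, \emph{On the cohomology of tori over local fields with perfect residue field}, Israel J. Math. 206 (2015); arXiv:1311.4841.

\bibitem[BLR90]{BLR90} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

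\bibitem[Bra04]{Bra04} B. Brahm, \emph{N\'eron-Modelle algebraischer Tori}, thesis, M\"unster, 2004.

\bibitem[Cha00]{Cha00} C.-L. Chai, \emph{N\'eron models for semiabelian varieties: congruence and change of base field}, Asian J. Math. 4 (2000).

\bibitem[CY01]{CY01} C.-L. Chai and J.-K. Yu, \emph{Congruences of N\'eron models for tori and the Artin conductor}, with an appendix by E. de Shalit, Ann. of Math. 154 (2001).

\bibitem[CLN13]{CLN13} R. Cluckers, F. Loeser and J. Nicaise, \emph{Chai's conjecture and Fubini properties of dimensional motivic integration}, Algebra Number Theory 7 (2013); arXiv:1102.5653.

\bibitem[Den87]{Den87} C. Deninger, \emph{Duality in the \'etale cohomology of one-dimensional proper schemes and generalizations}, Math. Ann. 277 (1987).

\bibitem[GS22]{GS22} T. Geisser and T. Suzuki, \emph{Special values of $L$-functions of one-motives over function fields}, J. Reine Angew. Math. (2022); arXiv:2009.14504.

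\bibitem[KS06]{KS06} M. Kashiwara and P. Schapira, \emph{Categories and sheaves}, Springer, 2006.

\bibitem[KM76]{KM76} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976).

\bibitem[Kot97]{Kot97} R. Kottwitz, \emph{Isocrystals with additional structure II}, Compositio Math. 109 (1997).

\bibitem[Mil06]{Mil06} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, 2006.

\bibitem[Mil66]{Mil66} J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966).

\bibitem[Mor23a]{Mor23a} A. Morin, \emph{Special values of $L$-functions on regular arithmetic schemes of dimension $1$}, J. Number Theory (2023); arXiv:2108.00811.

\bibitem[Mor23b]{Mor23b} A. Morin, \emph{Tori over number fields and special values at $s=1$}, Doc. Math. 28 (2023); arXiv:2210.09102.

\bibitem[MS25]{MS25} A. Morin and T. Suzuki, \emph{Constructible tori over Dedekind schemes}, arXiv:2505.03634.

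\bibitem[Ono63]{Ono63} T. Ono, \emph{On the Tamagawa number of algebraic tori}, Ann. of Math. 78 (1963).

\bibitem[Ser79]{Ser79} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, tome 3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Suz19]{Suz19} T. Suzuki, \emph{N\'eron models of $1$-motives and duality}, Kodai Math. J. 42 (2019); arXiv:1806.07641.

\bibitem[Swa63]{Swa63} R. G. Swan, \emph{The Grothendieck ring of a finite group}, Topology 2 (1963).

\bibitem[Tra16]{Tra16} M.-H. Tran, \emph{Weil-\'etale cohomology and special values of $L$-functions}, arXiv:1611.01720.

\bibitem[Wei82]{Wei82} A. Weil, \emph{Adeles and algebraic groups}, Birkh\"auser, 1982.

\bibitem[Xar93]{Xar93} X. Xarles, \emph{The scheme of connected components of the N\'eron model of an algebraic torus}, J. Reine Angew. Math. 437 (1993).

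\end{thebibliography}

\end{document}
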